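# Generalized Harish-Chandra modules with non-generic minimal $\mathfrak k$-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penkov and Zuckerman proved that a simple $(\mathfrak g,\mathfrak k)$-module of finite type with generic minimal $\mathfrak k$-type belongs to the fundamental series. We prove two theorems with no condition on the minimal $\mathfrak k$-type. For an arbitrary algebraic reductive pair, every simple module of finite type is a subquotient of a module cohomologically induced from a simple $(\mathfrak m,\mathfrak k\cap\mathfrak m)$-module of Gelfand–Kirillov dimension exactly $\dim(\mathfrak k\cap\mathfrak m)-\dim(\mathfrak k\cap Z(\mathfrak m))$. For $\mathfrak k\simeq sl(2)$ we classify all simple modules of finite type and of Gelfand–Kirillov dimension at least 4, and we compute their $\mathfrak k$-characters. The number 4 is optimal. For simple $\mathfrak g$ this gives a complete classification unless $\mathfrak g$ has type $A_2,A_3,B_2,C_3$ or $G_2$, and each of these five exceptions is necessary.

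## Introduction

This paper concerns the simple generalized Harish-Chandra modules which are out of reach of the reconstruction theorem of I. Penkov and G. Zuckerman [PZ1, Theorem 3]. That theorem realizes a simple $(\mathfrak g,\mathfrak k)$-module of finite type as the socle of a fundamental series module, provided its minimal $\mathfrak k$-type is generic. The survey [PZ3] names the non-generic case as the main open problem of the theory.

The genericity condition has since been relaxed for $\mathfrak k\simeq sl(2)$. By [PZ2] it suffices that the minimal $\mathfrak k$-type $V(\mu)$ satisfy $\mu\ge\frac12(\lambda_1+\lambda_2)$, where $\lambda_1,\lambda_2$ are the two largest weights of $\mathfrak g/\mathfrak k$. In the same range, I. Penkov, V. Serganova and G. Zuckerman [PSZ] proved that the Zuckerman functor is an equivalence between truncated categories. For a principal $sl(2)$-subalgebra this bound grows with the rank of $\mathfrak g$.

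We show that the obstruction to cohomological induction is governed by Gelfand–Kirillov dimension. For any $\mathfrak k$, a simple module of finite type which is not a subquotient of a properly induced module has Gelfand–Kirillov dimension exactly $\dim\mathfrak k$. For $\mathfrak k\simeq sl(2)$ the reconstruction theorem extends to all simple modules of finite type above this dimension, whatever their minimal $\mathfrak k$-type. We do not classify the modules of the critical dimension. For general $\mathfrak k$ we obtain a subquotient theorem and make no uniqueness claim.

A few words on the origin of the ideas. The models for our general theorem are S. Fernando's reduction of weight modules to cuspidal ones [F] and D. Vogan's reduction of Harish-Chandra modules to split groups [V]. Proposition 1 is a version of Vogan's lowest $\mathfrak k$-type argument, written in terms of zonotopes as in the work of Š. Špenko and M. Van den Bergh [SV]. The comparison of opposite chambers in section 3 was suggested by the long wall-crossing functor of R. Bezrukavnikov and I. Losev [BL]. Associated varieties of modules of finite type were studied by A. Petukhov [Pe]. Our functor $\Phi$ plays the role of the functor $\mathrm B_1$ of [PSZ], and the estimate behind it is modeled on Grothendieck's Lefschetz theorems.

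Section 0 contains notation and quoted facts, and section 1 the statements. Sections 2 and 3 treat a general $\mathfrak k$. Section 4 treats $\mathfrak k\simeq sl(2)$ and uses only Lemma 1 from the two preceding sections. Section 5 gives the examples which show sharpness.

## 0. Conventions

We work over $\mathbb C$. The Lie algebra $\mathfrak g$ is semisimple, and $\mathfrak k$ is an algebraic subalgebra reductive in $\mathfrak g$. In Theorem 1 and sections 2–3 we allow $\mathfrak g$ to be reductive. We write $Z(\mathfrak g)$ for the center of $\mathfrak g$ and $\mathfrak k^\perp$ for a $\mathfrak k$-stable complement to $\mathfrak k$.

Fix a Borel subalgebra $\mathfrak b_{\mathfrak k}=\mathfrak t\oplus\mathfrak n_{\mathfrak k}$ of $\mathfrak k$. Let $\rho$ be the half-sum of its roots, $s=\dim\mathfrak n_{\mathfrak k}$, and $w_0$ the longest element of the Weyl group $W_{\mathfrak k}$. We fix a $W_{\mathfrak k}$-invariant Euclidean structure on $\mathfrak t^*_{\mathbb R}$. Superscripts denote $\mathfrak t$-weight spaces, $X^+$ stands for $X^{\mathfrak n_{\mathfrak k}}$, and $\rho_f$ is the half-sum of a multiset $f$ of weights.

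A $(\mathfrak g,\mathfrak k)$-*module* $M$ is a $\mathfrak g$-module which is a direct sum of simple finite dimensional $\mathfrak k$-modules $V(\delta)$, its $\mathfrak k$-*types*. We write $M[\delta]$ for the isotypic components and $m_\delta(M)$ for the multiplicities. The module has *finite type* if all $m_\delta(M)$ are finite. Its $\mathfrak k$-finite dual is $M^\vee$, and its full dual is $M^*$. Complexes may be unbounded. Their Lie algebra (co)homology is that of the total Chevalley–Eilenberg complex.

We use the following known facts.

**(A)** (Kostant [Ko]) The weights of $H^\cdot(\mathfrak n_{\mathfrak k},V(\delta))$ are the $w(\delta+\rho)-\rho$ for $w\in W_{\mathfrak k}$. Each occurs once, in degree $\ell(w)$. We also use the parabolic version.

**(B)** (Gabber; see [Bj]) The associated variety of a simple $\mathfrak g$-module is equidimensional.

**(C)** A simple $\mathfrak g$-module $M$ satisfies $\operatorname{GKdim}M\ge\sum(h_a^\vee-1)$. The sum runs over the simple ideals of $\mathfrak g$ which do not act locally finitely, and the $h^\vee_a$ are their dual Coxeter numbers. This is Gabber's inequality $2\operatorname{GKdim}M\ge\operatorname{GKdim}U(\mathfrak g)/\operatorname{Ann}M$ [KL, Ch. 9], combined with the dimension $2h^\vee-2$ of the minimal nilpotent orbit.

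**(D)** (Graded local duality [BH]) Let $G$ be a finitely generated graded module over a positively graded polynomial ring. Its $i$-th local cohomology at the irrelevant ideal has finite dimensional graded pieces, of dimension $O(w^{i-1})$ in degree $-w$. In particular, $\dim H^i(\mathcal F(-p))=O(p^i)$ for a coherent sheaf $\mathcal F$ on a projective scheme.

**(E)** (Hadžiev, Grosshans [G]) Let a connected reductive group with Lie algebra $\mathfrak k$ act on a finitely generated commutative algebra $R$, and let $G$ be a finitely generated equivariant $R$-module. Then $R^+$ is finitely generated, and $G^+$ is finitely generated over $R^+$.

## 1. Statement of results

**1.1. Compatible parabolics and cohomological induction.** For $\lambda\in\mathfrak t^*_{\mathbb R}$, let $\mathfrak m_\lambda$ and $\mathfrak n_\lambda$ be the sums of the weight spaces $\mathfrak g^\beta$ with $\langle\beta,\lambda\rangle=0$ and $\langle\beta,\lambda\rangle>0$ respectively. The finitely many subalgebras $\mathfrak p=\mathfrak m\oplus\mathfrak n$ obtained in this way are the *compatible parabolic subalgebras*. The case $\mathfrak p=\mathfrak g$ is allowed.

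Put $\mathfrak k_{\mathfrak m}=\mathfrak k\cap\mathfrak m$. For an $(\mathfrak m,\mathfrak k_{\mathfrak m})$-module $E$, let $N(E)$ be the $\mathfrak k_{\mathfrak m}$-finite part of $\operatorname{Hom}_{U(\mathfrak p)}(U(\mathfrak g),E\otimes\Lambda^{\dim\mathfrak n}\mathfrak n)$, and set
$$F^i(\mathfrak p,E)=R^i\Gamma_{\mathfrak k,\mathfrak k_{\mathfrak m}}N(E),$$
where $\Gamma_{\mathfrak k,\mathfrak k_{\mathfrak m}}$ is the functor of $\mathfrak k$-finite vectors. For $\mathfrak p$ minimal and $E$ simple and finite dimensional, this is the fundamental series of [PZ1].

**1.2. Vanishing of $\mathfrak n$-cohomology.** A complex $Q$ of $(\mathfrak g,\mathfrak k)$-modules is *cuspidal* if $H^\cdot(\mathfrak n,Q)=0$ for every compatible $\mathfrak p\ne\mathfrak g$. By Poincaré duality one may use homology instead.

**Theorem 1.** *Let $E$ be a simple $(\mathfrak g,\mathfrak k)$-module of finite type. Suppose that some morphism $Q\to E$ from a cuspidal complex is surjective on $H^0$. Then $\operatorname{GKdim}E=\dim\mathfrak k-\dim(\mathfrak k\cap Z(\mathfrak g))$.*

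**1.3. The subquotient theorem.** The following is our main result for a general pair.

**Theorem 2.** *Every simple $(\mathfrak g,\mathfrak k)$-module $M$ of finite type is a subquotient of some $F^j(\mathfrak p,E)$, where $\mathfrak p$ is compatible and $E$ is a simple $(\mathfrak m,\mathfrak k_{\mathfrak m})$-module of finite type with*
$$\operatorname{GKdim}E=\dim\mathfrak k_{\mathfrak m}-\dim(\mathfrak k\cap Z(\mathfrak m)).$$

If $\mathfrak p$ is minimal, the right hand side is zero, and we are in the fundamental series.

**Corollary 1.** *a) If $\operatorname{GKdim}M\neq\dim\mathfrak k$, then $\mathfrak p\ne\mathfrak g$.*

*b) The module $E$ is the outer tensor product of a finite dimensional module and a simple module over a semisimple ideal of $\mathfrak m$ of rank at most $\dim\mathfrak k$.*

*Proof.* If $\mathfrak p=\mathfrak g$ then $M=E$, which gives a). Part b) follows from (C), because $h^\vee-1$ is at least the rank. ∎

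**1.4. The case $\mathfrak k\simeq sl(2)$.** Let $e,h,f$ be a standard basis of $\mathfrak k$, and identify weights with eigenvalues of $h$. Then $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak m\oplus\mathfrak n$ according to the sign of the weight, and $\mathfrak p=\mathfrak m\oplus\mathfrak n$.

Let $\mathcal C$ be the category of $(\mathfrak g,\mathfrak k)$-modules of finite type and finite length. Let $\mathcal O$ be the category of finitely generated, locally $(\mathfrak m\oplus\bar{\mathfrak n})$-finite $\mathfrak g$-modules on which $h$ acts semisimply with integer eigenvalues. Its objects have finite length, and their weight spaces are finite dimensional with weights bounded below. Its simple objects are the modules $L(E)=\operatorname{Soc}N(E)$, where $E$ is a simple finite dimensional $\mathfrak m$-module of integer weight. The functors $\Gamma^i=R^i\Gamma_{\mathfrak k,\mathfrak t}$ map $\mathcal O$ to $\mathcal C$ [PZ2, section 2].

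Call a module *small* if its Gelfand–Kirillov dimension is at most 3. The small modules form Serre subcategories $\mathcal O_{\le3}$ and $\mathcal C_{\le3}$.

**Theorem 3.** *The functor $\Gamma^1$ induces an equivalence $\mathcal O/\mathcal O_{\le3}\simeq\mathcal C/\mathcal C_{\le3}$. Its inverse is induced by the first derived functor $\Phi$ of the functor of locally $\bar{\mathfrak n}$-nilpotent vectors.*

**1.5. The reconstruction theorem.** Keep the setting of 1.4. Fix a Cartan subalgebra $\mathfrak h\ni h$ of $\mathfrak g$ and a Borel subalgebra $\mathfrak b$ with $\mathfrak h\subset\mathfrak b\subset\mathfrak p$. Let $L\in\mathcal O$ be simple. Suppose that its lowest weight is $\nu+(1-\nu(\alpha^\vee))\alpha$, where $\alpha$ is a simple root and $\nu$ is the lowest weight of a simple finite dimensional $\mathfrak g$-module $\mathsf V$. Then we put $\mathsf V_L=\mathsf V$. If there are no such $\alpha$ and $\mathsf V$, we put $\mathsf V_L=0$.

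**Theorem 4 (Reconstruction theorem).** *Let $\mathfrak k\simeq sl(2)$, and assume that $L=L(E)$ is not small.*

*a) $F^1(\mathfrak p,E)$ has a unique infinite dimensional simple submodule $M(E)$, and $\Gamma^1L\simeq M(E)\oplus\mathsf V_L$.*

*b) The map $E\mapsto M(E)$ is a bijection from the isomorphism classes of such $E$ onto those of the simple $(\mathfrak g,\mathfrak k)$-modules of finite type which are not small.*

*c) Let $r=\dim\mathfrak n-1$. Then $E$ occurs once in $H^r(\mathfrak n,M(E))$, and $L(E')$ is small for every other composition factor $E'$.*

*d) $m_\delta(M(E))=\dim L^{\delta+2}-\dim L^{\delta}+\dim L^{-\delta-2}-\dim L^{-\delta}-m_\delta(\mathsf V_L)$.*

The numbers $\dim L^w$ are given by Kazhdan–Lusztig theory.

**Corollary 2.** *Let $\mathfrak k\simeq sl(2)$, and assume that $\mathfrak g$ has no simple ideal of type $A_1,A_2,A_3,B_2,C_3,G_2$.*

*a) Theorem 4 classifies all infinite dimensional simple $(\mathfrak g,\mathfrak k)$-modules of finite type. Theorem 3 is an equivalence modulo finite dimensional modules.*

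*b) For each central character, $\mathcal C$ and $\mathcal O$ have the same finite number of simple objects.*

*Proof.* The excluded types are exactly those with $h^\vee-1\le3$. So by (C), small modules of finite length are finite dimensional. This gives a), and b) follows since the bijection of Theorem 4 preserves central characters. ∎

## 2. $\mathfrak n$-cohomology and cuspidal complexes

In this section $\mathfrak k\cap Z(\mathfrak g)=0$, so that $\mathfrak n_\lambda\neq0$ for $\lambda\ne0$. Let $K$ be the product of a simply connected semisimple group and a torus, with Lie algebra $\mathfrak k$, acting on $\mathfrak g$. Let $B\supset T$ correspond to $\mathfrak b_{\mathfrak k}\supset\mathfrak t$, and let $\Lambda$ be the character lattice of $T$.

Every $(\mathfrak g,\mathfrak k)$-module is a direct sum of modules whose weights lie in a single coset $\xi+\Lambda$, with $\xi\in Z(\mathfrak k)^*$. When discussing actions of $K$ or $B$ on such a module, we tacitly twist by $-\xi$.

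**Lemma 1.** *Let $M$ be a finitely generated $(\mathfrak g,\mathfrak k)$-module of finite type. Let $G=\operatorname{gr}M$ for a $\mathfrak k$-stable good filtration, and $R=S(\mathfrak g)/\operatorname{Ann}G$. Then $\dim R^K<\infty$. Moreover, $\operatorname{GKdim}M\le d$ if and only if $\sum_{\|\delta\|\le w}\dim M[\delta]=O(w^d)$.*

*Proof.* The algebra $R$ embeds in $\operatorname{Hom}(G_0,G)$ for a finite dimensional $K$-stable generating subspace $G_0$. This gives the first claim.

The $\mathfrak k$-types in degree $j$ satisfy $\|\delta\|=O(j)$. It remains to show that $G[\delta]$ lies in degrees $O(\|\delta\|)$. By (E), $G^+$ has a finite filtration whose factors are shifts of domain quotients $A$ of $R^+$, graded by degree and weight. Since $\dim R^K<\infty$, we have $A^T=\mathbb C$. Hence the weights of the nonzero generators of $A$ of positive degree lie in an open half-space. This gives the required bound. ∎

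Let $\mathcal Z$ be the set of all sums $\sum c_\beta\beta$ with $0\le c_\beta\le\frac12$, where $\beta$ runs over the multiset of weights of $\mathfrak k^\perp$. This multiset is symmetric under $\beta\mapsto-\beta$. The set $\mathcal Z$ is compact, convex and $W_{\mathfrak k}$-invariant. Let $\Omega$ be the finite set of dominant $\nu\in\Lambda$ with $\nu+\rho\in\mathcal Z$. Put $P(\nu)=U(\mathfrak g)\otimes_{U(\mathfrak k)}V(\nu)$.

**Proposition 1.** *A cuspidal complex $Q$ with weights in $\Lambda$ is quasi-isomorphic to an increasing union of complexes whose successive quotients are direct sums of shifts of the modules $P(\nu)$, $\nu\in\Omega$.*

*Proof.* The modules $P(\nu)$ are projective. By attaching shifts of them repeatedly, we obtain a complex $Q'$ of the stated form and a map $Q'\to Q$ whose cone $Q''$ has no $V(\nu)$, $\nu\in\Omega$, in its cohomology. We show that $Q''$ is acyclic.

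For dominant $\lambda\neq0$ put $\mathfrak a=\mathfrak n_\lambda\cap\mathfrak k^\perp$ and $\mathfrak v=\mathfrak n_{\mathfrak k}+\mathfrak n_\lambda=\mathfrak n_{\mathfrak k}\oplus\mathfrak a$. Let $\rho_{\mathfrak a}$ be the half-sum of the weights of $\mathfrak a$. The maximum of $\langle\cdot,\lambda\rangle$ on $\mathcal Z$ is $\sigma=\langle\rho_{\mathfrak a},\lambda\rangle$. We claim that
$$H^\cdot(\mathfrak v,Q'')^\kappa\neq0\quad\Longrightarrow\quad\langle\kappa+\rho,\lambda\rangle\le-\sigma.\tag{1}$$

Since $\mathfrak n_\lambda$ is an ideal of $\mathfrak v$, we have $H^\cdot(\mathfrak v,Q)=0$. So it suffices to prove (1) with $P(\nu)$, $\nu\in\Omega$, in place of $Q''$. Filter the cochain complex by PBW degree minus degree in $\mathfrak a^*$. The associated graded complex is that of $\mathfrak n_{\mathfrak k}\ltimes\mathfrak a$, with $\mathfrak a$ abelian and coefficients in $S(\mathfrak k^\perp)\otimes V(\nu)$. By Koszul's theorem its cohomology is, up to a shift,
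$$H^\cdot\big(\mathfrak n_{\mathfrak k},\ \Lambda^{\dim\mathfrak a}\mathfrak a^*\otimes S(\mathfrak k^\perp/\mathfrak a)\otimes V(\nu)\big).$$
By (A), its weights satisfy $\kappa+\rho=w(\nu+\rho)-2\rho_{\mathfrak a}+\gamma$ with $\langle\gamma,\lambda\rangle\le0$. As $w(\nu+\rho)\in\mathcal Z$, this proves (1).

Suppose that $Q''$ is not acyclic. Choose a weight $\chi$ of $H^\cdot(\mathfrak n_{\mathfrak k},Q'')$ for which $y=\chi+\rho$ is closest to $\mathcal Z$. By (A) we may take $\chi$ dominant, and $y\notin\mathcal Z$. Write $y=z+\lambda$, where $z$ is the point of $\mathcal Z$ nearest to $y$. The map $y\mapsto\lambda$ is $W_{\mathfrak k}$-equivariant and monotone, being the gradient of a convex function. Comparing $y$ with its reflections shows that $\lambda$ is dominant.

We use the above notation for this $\lambda$. The point $z$ maximizes $\langle\cdot,\lambda\rangle$ on $\mathcal Z$. So in an expression of $z$ we have $c_\beta=\frac12$ and $c_{-\beta}=0$ for the weights $\beta$ of $\mathfrak a$.

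Let $J$ be a nonempty submultiset of the weights of $\mathfrak a$. Interchanging $c_\beta$ and $c_{-\beta}$ for $\beta\in J$ shows that $z-2\rho_J\in\mathcal Z$. This point does not maximize $\langle\cdot,\lambda\rangle$, so it is not the point of $\mathcal Z$ nearest to $y-2\rho_J$. Thus $y-2\rho_J$ has distance less than $\|\lambda\|$ from $\mathcal Z$, and $H^\cdot(\mathfrak n_{\mathfrak k},Q'')^{\chi-2\rho_J}=0$.

Filter $\Lambda^\cdot\mathfrak a^*$ by one dimensional $\mathfrak b_{\mathfrak k}$-modules. In the weight $\kappa=\chi-2\rho_{\mathfrak a}$, the Hochschild–Serre spectral sequence for $\mathfrak n_{\mathfrak k}\subset\mathfrak v$ then has only the term $H^\cdot(\mathfrak n_{\mathfrak k},Q'')^\chi$. Hence $H^\cdot(\mathfrak v,Q'')^\kappa\ne0$. But $\langle\kappa+\rho,\lambda\rangle=\|\lambda\|^2-\sigma$, which contradicts (1). ∎

**Proposition 2.** *Let $Q$ be cuspidal with weights in $-\xi+\Lambda$, and let $\theta\in\Lambda$ be regular dominant. Let $A$ be a $(\mathfrak g,\mathfrak t)$-module such that, for each $\chi\in\xi+\Lambda$, we have $H^\cdot(\mathfrak n_{\mathfrak k},A)^{\chi+p\theta}=0$ for $p\gg0$. Then $\operatorname{Ext}^\cdot_{\mathfrak g}(A,Q^*)=0$.*

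*Proof.* Embed $\mathfrak k$ diagonally in $\tilde{\mathfrak g}=\mathfrak g\oplus\mathfrak k$, and let $\tilde\Omega$ and $\tilde P(\nu)$ refer to this pair. For large $p$ put
$$\chi=\xi+p\theta,\qquad V=V(\chi-2\rho),\qquad \Delta=U(\mathfrak k)\otimes_{U(\mathfrak b_{\mathfrak k})}\mathbb C_{-\chi}.$$
By the Künneth formula, $Q\boxtimes V$ is cuspidal for $(\tilde{\mathfrak g},\mathfrak k)$. Its weights lie in $\Lambda$. For $\nu\in\tilde\Omega$, Shapiro's lemma gives
$$H_\cdot\big(\tilde{\mathfrak g},\tilde P(\nu)\otimes(A\boxtimes\Delta)\big)=H_\cdot\big(\mathfrak b_{\mathfrak k},V(\nu)\otimes A\otimes\mathbb C_{-\chi}\big).$$
Filter $V(\nu)$ by characters and use Poincaré duality for $\mathfrak n_{\mathfrak k}$. The hypothesis on $A$ shows that the right hand side vanishes for $p\gg0$, simultaneously for the finitely many $\nu\in\tilde\Omega$. Proposition 1 now yields
$$0=H_\cdot\big(\tilde{\mathfrak g},(Q\boxtimes V)\otimes(A\boxtimes\Delta)\big)=H_\cdot(\mathfrak g,Q\otimes A)\otimes H_\cdot(\mathfrak k,V\otimes\Delta).$$
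The last factor is nonzero, since $H_s(\mathfrak n_{\mathfrak k},V)$ has weight $\chi$. So $H_\cdot(\mathfrak g,Q\otimes A)=0$, and its dual is $\operatorname{Ext}^\cdot_{\mathfrak g}(A,Q^*)$. ∎

## 3. Proof of the subquotient theorem

**3.1. Proof of Theorem 1.** The ideal $\mathfrak k\cap Z(\mathfrak g)$ acts on $E$ by scalars. Replacing $\mathfrak k$ by an algebraic complementary ideal changes neither the compatible parabolics nor the hypotheses. So we assume $\mathfrak k\cap Z(\mathfrak g)=0$. We also assume $\mathfrak k\ne0$, as otherwise $\dim E<\infty$.

Put $M=E^\vee$. It is simple of finite type, and $\operatorname{GKdim}M=\operatorname{GKdim}E$ by Lemma 1. Let its weights lie in $\xi+\Lambda$, and put $G=\operatorname{gr}M$. We may assume that $Q\to E$ is a chain map and that $Q$ has weights in $-\xi+\Lambda$. This map is split surjective over $\mathfrak k$. Hence the dual map $M\to Q^*$ is split injective over $\mathfrak k$ on each $M[\delta]$.

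*Step 1: sheaves.* Let $\theta\in\Lambda$ be regular dominant, and put $A_\theta=\bigoplus_{p\ge0}(S(\mathfrak g)^+)^{p\theta}$. After replacing $\theta$ by a multiple, $A_\theta$ is generated by its degree one part over its degree zero part. Let $\mathcal U\subset\mathfrak g^*$ be the open set where some element of $A_\theta$ of positive degree does not vanish.

A finitely generated $B$-equivariant $S(\mathfrak g)$-module $G'$ defines a $K$-equivariant coherent sheaf on $K/B\times\mathfrak g^*$. The space $H^i(\mathfrak n_{\mathfrak k},G')^\chi$ is the $K$-invariant part of the cohomology of this sheaf, twisted by the line bundle with fibre $\mathbb C_{-\chi}$. For $\chi=\theta$ that line bundle is ample. Serre's theorems therefore give, for each $\chi$:

- $H^i(\mathfrak n_{\mathfrak k},G')^{\chi+p\theta}=0$ for $i>0$ and $p\gg0$;
- $\bigoplus_{p\ge0}(G'^+)^{\chi+p\theta}$ is finitely generated over $A_\theta$.

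Let $\widetilde{G'}_\chi$ be the corresponding coherent sheaf on $\operatorname{Proj}A_\theta$. The functor $G'\mapsto\widetilde{G'}_\chi$ is exact and kills modules which vanish on $\mathcal U$. We have $\widetilde{G'}_{\chi+p\theta}=\widetilde{G'}_\chi(p)$. Since $M$ has finite type, the sheaves $\widetilde G_\chi$ have projective support.

Our goal in Steps 2 and 3 is the inequality
$$m_\delta(M)\le\dim H^s(\operatorname{Proj}A_\theta,\widetilde G_{\chi_0}),\qquad\chi_0=w_0(\delta+\rho)-\rho,\tag{2}$$
for every dominant $\delta\in\xi+\Lambda$.

*Step 2: a resolution on $\mathcal U$.* For a finite dimensional graded $B$-module $D$, put $Y(D)=U(\mathfrak g)\otimes_{U(\mathfrak b_{\mathfrak k})}D$. It is filtered, with $\operatorname{gr}Y(D)=S(\mathfrak g/\mathfrak b_{\mathfrak k})\otimes D$.

Let $Y'$ be a finitely generated $(\mathfrak g,B)$-module with a $B$-stable good filtration. There is a filtered map $Y(D')\to Y'$ which is surjective on $\operatorname{gr}$. For any $p>0$, choose generators $a_1,\dots,a_l$ of the degree $p$ part of $A_\theta$ over the degree zero part, homogeneous in $S(\mathfrak g)$. Let $u_i\in U(\mathfrak g)^+$ be their symmetrizations. The maps $x\mapsto u_i\otimes x$ define a filtered map $Y(D)\to Y(D')$, where $D$ is a sum of $l$ suitably graded copies of $D'\otimes\mathbb C_{p\theta}$. The composite $\varphi:Y(D)\to Y'$ has $\operatorname{gr}\varphi$ surjective on $\mathcal U$.

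The spectral sequence of this two-term filtered complex shows that $\ker(\operatorname{gr}\varphi)/\operatorname{gr}(\ker\varphi)$ has a finite filtration by subquotients of $\operatorname{coker}(\operatorname{gr}\varphi)$. So this quotient vanishes on $\mathcal U$.

Start with $Y_0=Y(\mathbb C_{\chi_0})$, and apply the construction to successive kernels. We obtain a complex
$$C=\big[\,Y''\to Y(D_{s+1})\to\dots\to Y(D_0)\,\big]$$
with an augmentation to $Y_0$, where $Y''$ is the last kernel. The associated graded of the augmented complex is exact on $\mathcal U$. Each homology module $A$ of the augmented complex has $\operatorname{gr}A$ vanishing on $\mathcal U$. By Step 1, $\operatorname{gr}A$, and hence $A$, satisfies the vanishing hypothesis of Proposition 2.

At each stage we take $p$ so large that two conditions hold.

(i) All weights of $D_j$ are dominant.

(ii) The sheaf $(D_j^*\otimes G)^\sim_0$ has no higher cohomology, and its space of sections is $\operatorname{Hom}_B(D_j,G)$.

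Condition (ii) can be met by Serre's theorem, because this sheaf is a sum of copies of the $p$-th twist of a sheaf independent of $p$.

*Step 3: proof of (2).* Consider the commutative square
$$\begin{array}{ccc}\operatorname{Ext}^s_{\mathfrak g,\mathfrak t}(Y_0,M)&\longrightarrow&\operatorname{Ext}^s_{\mathfrak g,\mathfrak t}(C,M)\\ \downarrow&&\downarrow\\ \operatorname{Ext}^s_{\mathfrak g}(Y_0,Q^*)&\longrightarrow&\operatorname{Ext}^s_{\mathfrak g}(C,Q^*).\end{array}$$
The upper left space is $H^s(\mathfrak n_{\mathfrak k},M)^{\chi_0}$, of dimension $m_\delta(M)$. It injects into $H^s(\mathfrak b_{\mathfrak k},M\otimes\mathbb C_{-\chi_0})$, and only $M[\delta]$ contributes to the latter. As $M[\delta]\to Q^*$ splits over $\mathfrak k$, the left arrow is injective. The lower arrow is bijective by Proposition 2. Hence the upper arrow is injective.

By (i) and (A), $\operatorname{Ext}^i_{\mathfrak g,\mathfrak t}(Y(D_j),M)=0$ for $i>0$. The term $Y''$ does not affect degree $s$. Therefore
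$$\operatorname{Ext}^s_{\mathfrak g,\mathfrak t}(C,M)=H^s(\operatorname{Hom}_B(D_\cdot,M)).$$
The complex $\operatorname{Hom}_B(D_\cdot,M)$ is finite dimensional and filtered. Since the filtration of $M$ splits over $\mathfrak k$, its associated graded is $\operatorname{Hom}_B(D_\cdot,G)$. Thus $m_\delta(M)\le\dim H^s(\operatorname{Hom}_B(D_\cdot,G))$.

The modules $\operatorname{gr}Y_0$ and $\operatorname{gr}Y(D_j)$ are free over $S(\mathfrak g/\mathfrak b_{\mathfrak k})$, so their complex is locally split on $\mathcal U$. Taking homomorphisms into $G$ and applying Step 1 gives an exact sequence
$$0\to\widetilde G_{\chi_0}\to(D_0^*\otimes G)^\sim_0\to\dots\to(D_{s+1}^*\otimes G)^\sim_0.$$
By (ii), $H^s(\operatorname{Hom}_B(D_\cdot,G))=H^s(\widetilde G_{\chi_0})$. This proves (2).

*Step 4: dimensions.* Replacing $\delta$ by $\delta-pw_0\theta$ replaces $\widetilde G_{\chi_0}$ by $\widetilde G_{\chi_0}(-p)$. So (2) and (D) give $m_{\delta-pw_0\theta}(M)=O(p^s)$. Since $\delta$ and $\theta$ are arbitrary,
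$$m_{\delta+p\theta}(M)=O(p^s)\quad\text{for all dominant $\delta$ and all regular dominant $\theta$.}\tag{3}$$

Let $X_i$ be the irreducible components of the support of $G$. Put $A_i=\mathbb C[X_i]^+$ and $c_i=\dim\operatorname{Proj}\bigoplus_pA_i^{p\theta}$. The submodule of $G$ killed by the ideal of $X_i$ is not a torsion $\mathbb C[X_i]$-module, and its torsion is $K$-stable. Hence $G^+$ contains a weight vector whose annihilator is the ideal of $X_i$. By (3), $\dim A_i^{p\theta}=O(p^s)$, that is, $c_i\le s$.

On the other hand, (2) applied to a $\mathfrak k$-type of $M$ shows that some $\widetilde G_{\chi_0}$ has support of dimension at least $s$. This support lies in the union of the schemes $\operatorname{Proj}\bigoplus_pA_i^{p\theta}$. Thus $c_i=s$ for some $i$.

Now choose $\theta$ outside all proper subspaces spanned by weights of a fixed finite set of weight vectors generating $S(\mathfrak g)^+$. Then every $\theta$-semistable point of $\operatorname{Spec}A_i$ has finite stabilizer in $T$. For the above $i$ we get $\dim A_i=s+\dim\mathfrak t$.

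Moreover, $\dim X_i=\dim A_i+s$. Indeed, the $\mathfrak k$-types in degree at most $j$ of $\mathbb C[X_i]$ have dimension $O(j^s)$, which gives one inequality. For the other, $A_i$ contains a nonzero homogeneous $a$ of regular weight. Multiplication by $a^j$ is injective, raises degrees by $O(j)$, and produces $\mathfrak k$-types of dimension at least a constant times $j^s$.

By (B), $\operatorname{GKdim}M=\dim X_i=2s+\dim\mathfrak t=\dim\mathfrak k$. ∎

**3.2. Induction and restriction.** We recall standard properties of cohomological induction; see [V, 5.2, 6.3] and [KV]. As observed in [PZ1], they do not require the pair to be symmetric.

On derived categories, $\mathbf F_{\mathfrak p}=R\Gamma_{\mathfrak k,\mathfrak k_{\mathfrak m}}\circ N$ has finite cohomological dimension. It has a left adjoint $\mathbf H_{\mathfrak p}$, the $\mathfrak n$-homology complex tensored with $(\Lambda^{\dim\mathfrak n}\mathfrak n)^*$. Both functors are transitive with respect to inclusions of compatible parabolics.

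(a) A given $\mathfrak k_{\mathfrak m}$-isotypic component of $H_\cdot(\mathfrak n,Q)$ is computed by a finite spectral sequence from $H_\cdot(\mathfrak n\cap\mathfrak k,Q)\otimes\Lambda^\cdot(\mathfrak n\cap\mathfrak k^\perp)$. By (A), only finitely many $\mathfrak k$-types contribute.

(b) Suppose that $\mathfrak t\cap Z(\mathfrak m)$ has finitely many weights in $Z$. Then $\operatorname{Hom}_{\mathfrak k}(V(\delta),F^i(\mathfrak p,Z))$ is a subquotient of
$$\operatorname{Hom}_{\mathfrak k_{\mathfrak m}}\big(H_\cdot(\mathfrak n\cap\mathfrak k,V(\delta)),\ S(\mathfrak n\cap\mathfrak k^\perp)\otimes\Lambda^{\dim\mathfrak n}\mathfrak n\otimes Z\big).$$
So only a finite set of $\mathfrak k_{\mathfrak m}$-types of $Z$ contributes, and this set depends only on $\delta$ and those weights.

Call a bounded complex *admissible* if its cohomology has finite type and is killed by an ideal of finite codimension in the center of the enveloping algebra. By (a), (b), the Casselman–Osborne theorem [CO], and the compatibility of induction with central characters, both functors preserve admissibility.

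**3.3. Proof of Theorem 2.** Let $\mathcal S$ be the Serre subcategory of modules which do not have $M$ as a subquotient. We first note:

(c) If $Z$ is an admissible module and $F^i(\mathfrak p,Z)\notin\mathcal S$, then $F^i(\mathfrak p,E)\notin\mathcal S$ for some simple subquotient $E$ of $Z$.

To see this, fix a $\mathfrak k$-type $V(\delta)$ of $M$, and let $\Sigma$ be the finite set from (b). By induction on the total multiplicity of $\Sigma$, the module $Z$ has a finite filtration in which each factor is simple or has no type from $\Sigma$. Factors of the second kind induce to modules in $\mathcal S$. The long exact sequence gives (c).

Choose $\mathfrak p$ minimal among the compatible parabolics for which $F^j(\mathfrak p,E)\notin\mathcal S$ for some $j$ and some simple $E$ of finite type. Such parabolics exist, since $\mathfrak g$ is one. For this $\mathfrak p$, choose $(j,E)$ with $j$ minimal. We show that $E$ satisfies the hypothesis of Theorem 1 for the pair $(\mathfrak m,\mathfrak k_{\mathfrak m})$.

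Put $E_0=E$, and define admissible complexes $E_a$ by the triangles
$$E_{a+1}\to E_a\to\bigoplus_{\mathfrak q}\mathbf F_{\mathfrak q}\mathbf H_{\mathfrak q}E_a.$$
Here $\mathfrak q$ runs over the proper compatible parabolics of $\mathfrak m$, and the second map is given by the units of adjunction. The functor $\mathbf H_{\mathfrak q}$ turns its unit into a split monomorphism. Hence $\mathbf H_{\mathfrak q}E_{a+1}\to\mathbf H_{\mathfrak q}E_a$ is zero.

The subalgebra $\mathfrak q\oplus\mathfrak n$ is compatible and properly contained in $\mathfrak p$. By (c), transitivity and the minimality of $\mathfrak p$, all cohomology of $\mathbf F_{\mathfrak p}\mathbf F_{\mathfrak q}\mathbf H_{\mathfrak q}E_a$ lies in $\mathcal S$. So the cokernel of $H^j\mathbf F_{\mathfrak p}E_a\to F^j(\mathfrak p,E)$ lies in $\mathcal S$ for every $a$.

Suppose that $H^0(E_a)\to E$ is zero. Then $E_a\to E$ factors through the truncation $\tau_{>0}E_a$. The module $H^j\mathbf F_{\mathfrak p}(\tau_{>0}E_a)$ is filtered by subquotients of the modules $F^{j-i}(\mathfrak p,H^i(E_a))$ with $i>0$. These lie in $\mathcal S$ by (c) and the minimality of $j$. It follows that $F^j(\mathfrak p,E)\in\mathcal S$, a contradiction. Thus $H^0(E_a)\to E$ is surjective for all $a$.

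Let $Q$ be the homotopy limit of the $E_a$. Products of $(\mathfrak m,\mathfrak k_{\mathfrak m})$-modules are formed in each isotypic component separately, and are exact. By (a), $\mathbf H_{\mathfrak q}$ commutes with them. Since the transition maps of the tower $\mathbf H_{\mathfrak q}E_a$ vanish, $Q$ is cuspidal.

Finally, $H^0(Q)$ maps onto $\varprojlim H^0(E_a)$. This limit maps onto $E$ by the Mittag-Leffler property, since all isotypic components are finite dimensional. Theorem 1 now gives the dimension of $E$. ∎

## 4. Characterization of the fundamental series for $\mathfrak k\simeq sl(2)$

We use the notation of 1.4 and 1.5. For $N\in\mathcal O$, the $\mathfrak t$-finite dual $N^\vee$ lies in the analogous category for the opposite parabolic. All statements below hold for that category as well. The duality theorem of [EW] gives natural isomorphisms $(\Gamma^iN)^\vee\simeq\Gamma^{2-i}(N^\vee)$.

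**4.1. Growth.** For $M\in\mathcal C$ put
$$b_M(w)=m_{w-2}(M)+m_{w-4}(M)+\cdots.$$
All estimates are for $w\to+\infty$. By Lemma 1 and summation over dyadic intervals, $M$ is small if and only if $b_M(w)=O(w^2)$. A module $N\in\mathcal O$ is finitely generated over $U(\mathfrak n)$, and it is small if and only if $\dim N^w=O(w^2)$.

The module $\Gamma^0N$ is finite dimensional, since its weights are symmetric and bounded below. By duality, so is $\Gamma^2N$. We have $\operatorname{Hom}_{\mathfrak k}(V(\delta),\Gamma^iN)=\operatorname{Ext}^i_{\mathfrak k,\mathfrak t}(V(\delta),N)$. The Euler characteristic of the standard complex gives
$$m_\delta(\Gamma^1N)-m_\delta(\Gamma^0N)-m_\delta(\Gamma^2N)=\dim N^{\delta+2}-\dim N^\delta+\dim N^{-\delta-2}-\dim N^{-\delta}.\tag{4}$$
Consequently
$$b_{\Gamma^1N}(w)=\dim N^w+O(1).\tag{5}$$

Let $\mathsf T$ be the functor of locally $\bar{\mathfrak n}$-nilpotent vectors on $(\mathfrak g,\mathfrak t)$-modules with integer weights, so that $\Phi=R^1\mathsf T$.

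**Proposition 3.** *For $M\in\mathcal C$, all $R^i\mathsf TM$ lie in $\mathcal O$. The module $\mathsf TM$ is the largest finite dimensional submodule of $M$, the module $R^2\mathsf TM$ is small, and*
$$\dim(\Phi M)^w=b_M(w)+O(w^2).\tag{6}$$

*Proof.* Let $G$ and $R$ be as in Lemma 1, and let $X\subset\mathfrak g^*\simeq\mathfrak g$ be the support of $G$. Put $A=R^f$, and let $A_-$ be its ideal spanned by the negative weight spaces. We first treat $G$, and then compare $M$ with $G$.

*The zero set of $A_-$.* Let $v\in\mathbb C^2$ be a lowest weight vector. Evaluation at $v$ identifies $\mathbb C[\mathfrak g\oplus\mathbb C^2]^K$ with $\mathbb C[\mathfrak g]^f$ (the transfer principle, [G]). By the Hilbert–Mumford criterion, $(x,v)$ lies in the null cone exactly when $x\in\bar{\mathfrak n}$. So $\bar{\mathfrak n}$ is the common zero set of the homogeneous $f$-invariants of positive degree.

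Those of weight zero vanish on $X$, because $\dim R^K<\infty$. Hence the zero set of $A_-$ in $X$ is $X\cap\bar{\mathfrak n}$. Also $A_-\subset\bar{\mathfrak n}R$ for weight reasons, and $\bar{\mathfrak n}$ vanishes on $X\cap\bar{\mathfrak n}$. Thus $A_-R$ and $\bar{\mathfrak n}R$ have the same radical, and this radical contains $\mathfrak m$. Write $\mathcal H^i$ for local cohomology with respect to $A_-$.

*The commutative estimate.* The associated primes of $G$ are $K$-stable, and $\{0\}$ is the only nonempty $K$-stable subset of $\bar{\mathfrak n}$. So $\mathcal H^0(G)$ is finite dimensional.

The operator $f$ is $A$-linear of weight $-2$. It gives exact sequences
$$0\to G^f\to G\xrightarrow{f}fG\to0,\qquad 0\to fG\to G\to G/fG\to0.$$
The module $G/fG$ has weight multiplicities $m_\delta(M)$ and no negative weights, so it is $A_-$-torsion. By (E) and (D), $\dim\mathcal H^i(G^f)^w=O(w^{i-1})$.

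Put $d_i(w)=\dim\mathcal H^i(G)^w$. We show below that these numbers are finite. The second sequence gives $\mathcal H^2(fG)=\mathcal H^2(G)$ and, for large $w$,
$$\dim\mathcal H^1(fG)^w=d_1(w)+m_w(M).$$
The first sequence then gives
$$d_2(w)\le d_2(w-2)+O(w),\qquad d_1(w)=d_1(w-2)+m_{w-2}(M)+O(w).$$
Summing, we find
$$d_2(w)=O(w^2),\qquad d_1(w)=b_M(w)+O(w^2).\tag{7}$$

*Comparison.* Let $U_j$ and $S_j=\operatorname{gr}U_j$ be the quotients of $U(\bar{\mathfrak n})$ and $S(\bar{\mathfrak n})$ by the weight spaces of weight less than $-j$. Injective $(\mathfrak g,\mathfrak t)$-modules are injective as graded $\bar{\mathfrak n}$-modules. Therefore
$$R^i\mathsf TM=\varinjlim\operatorname{Ext}^i_{U(\bar{\mathfrak n})}(U_j,M),\qquad\mathcal H^i(G)=\varinjlim\operatorname{Ext}^i_{S(\bar{\mathfrak n})}(S_j,G).$$
For each $j$, a filtered free resolution of $U_j$ gives a weight-preserving spectral sequence from $\operatorname{Ext}^\cdot_{S(\bar{\mathfrak n})}(S_j,G)$ to $\operatorname{Ext}^\cdot_{U(\bar{\mathfrak n})}(U_j,M)$.

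For $j=0$, its first term is a finitely generated $R/\bar{\mathfrak n}R$-module. As $\mathfrak m$ acts nilpotently, it is finitely generated over $S(\mathfrak n)$. So for $j=0$ both Ext modules have finite dimensional weight spaces, and all their weights are at least $-c$ for some $c$.

The kernels of $U_j\to U_{j-1}$ and $S_j\to S_{j-1}$ are finite sums of trivial modules of weight $-j$. Their Ext modules have weights at least $j-c$. So in each weight both direct systems are finite dimensional and eventually constant, and they vanish in weights below $-c$. The spectral sequence for large $j$ gives
$$\dim(R^i\mathsf TM)^w\le d_i(w),\qquad\dim(\Phi M)^w\ge d_1(w)-d_0(w)-d_2(w).$$
Together with (7), this proves the assertions on dimensions.

Finally, $R^i\mathsf TM$ is killed by an ideal of finite codimension in the center of $U(\mathfrak g)$. Hence only finitely many integers can be lowest weights of its subquotients. Its weight spaces being finite dimensional, it has finite length and lies in $\mathcal O$. ∎

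**4.2. Adjunction.**

**Proposition 4.** *Suppose that $N\in\mathcal O$ has no nonzero finite dimensional quotient and that $M\in\mathcal C$ has no nonzero finite dimensional submodule. Then, naturally in $N$ and $M$,*
$$\operatorname{Hom}_{\mathfrak g}(\Gamma^1N,M)\simeq\operatorname{Hom}_{\mathfrak g}(N,\Phi M).$$
*Moreover, $H^1(\bar{\mathfrak n},M)\simeq(\Phi M)^{\bar{\mathfrak n}}$.*

*Proof.* Let $I$ be an injective hull of $M$ among $(\mathfrak g,\mathfrak t)$-modules. Since $\mathsf TM=0$, we have $\mathsf TI=0$ and $\Phi M=\mathsf T(I/M)$. This gives the last assertion, and also
$$\operatorname{Ext}^1_{\mathfrak g,\mathfrak t}(N,M)=\operatorname{Hom}(N,\Phi M).$$
Since $\Gamma^0N^\vee=0$, the same argument gives
$$\operatorname{Ext}^1_{\mathfrak g,\mathfrak t}(M^\vee,N^\vee)=\operatorname{Hom}(M^\vee,\Gamma^1N^\vee)=\operatorname{Hom}(\Gamma^1N,M).$$

Let $\widehat M\supset M$ be the $\mathfrak t$-finite dual of $M^\vee$, so that $\widehat M^w=\prod_\delta M[\delta]^w$. Then $\operatorname{Ext}^1_{\mathfrak g,\mathfrak t}(M^\vee,N^\vee)=\operatorname{Ext}^1_{\mathfrak g,\mathfrak t}(N,\widehat M)$, both spaces being dual to $H_1(\mathfrak g,\mathfrak t;N\otimes M^\vee)$.

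For fixed $w$, the map $f:V(\delta)^w\to V(\delta)^{w-2}$ is bijective for almost all $\delta$. So $f$ is bijective on $\widehat M/M$, while it is locally nilpotent on $N$. It follows that $\operatorname{Hom}(N,\widehat M/M)=0$. Moreover, any extension of $N$ by $\widehat M/M$ is split by its submodule of $f$-nilpotent vectors. Hence $\operatorname{Ext}^1_{\mathfrak g,\mathfrak t}(N,M)=\operatorname{Ext}^1_{\mathfrak g,\mathfrak t}(N,\widehat M)$. ∎

**Proof of Theorem 3.** By (5) and (6), $\Gamma^1$ and $\Phi$ preserve smallness and non-smallness. The neighboring derived functors take small values, so $\Gamma^1$ and $\Phi$ induce exact functors between the quotient categories.

Let $N^\circ$ be the smallest submodule of finite codimension in $N$, and put $M_\circ=M/\mathsf TM$. Under Proposition 4, the projection $\Gamma^1N^\circ\to(\Gamma^1N^\circ)_\circ$ and the inclusion $(\Phi M_\circ)^\circ\to\Phi M_\circ$ correspond to natural maps
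$$\eta_N:N^\circ\to\Phi\big((\Gamma^1N^\circ)_\circ\big),\qquad\varepsilon_M:\Gamma^1\big((\Phi M_\circ)^\circ\big)\to M_\circ.$$
On the quotient categories these give natural transformations $\mathrm{id}\to\Phi\Gamma^1$ and $\Gamma^1\Phi\to\mathrm{id}$.

If $N$ is simple and not small, then $\eta_N$ is nonzero, hence injective. By (5) and (6), its cokernel has weight spaces of dimension $O(w^2)$, so it is small. If $M$ is simple and not small, then $\varepsilon_M$ is nonzero, hence surjective, and its kernel is small for the same reason. By exactness and induction on length, both transformations are isomorphisms. ∎

**4.3. Finite dimensional constituents.**

**Proposition 5.** *Let $L\in\mathcal O$ be simple and infinite dimensional. Then $\Gamma^1L=\mathsf V_L\oplus M'$, where $M'$ has no nonzero finite dimensional submodule or quotient.*

*Proof.* Let $\mathsf V$ be a simple finite dimensional $\mathfrak g$-module with lowest weight $\nu$. As $\Gamma^0L=0$, we have $\operatorname{Hom}(\mathsf V,\Gamma^1L)=\operatorname{Ext}^1_{\mathfrak g,\mathfrak t}(\mathsf V,L)$. On such an extension, the nilpotent part of any element of $\mathfrak h$ is a $\mathfrak g$-map $\mathsf V\to L$, hence zero. So the extensions lie in the BGG category of lowest weight modules.

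In that category the Verma module $\Delta_0$ of lowest weight $\nu$ is projective. Let $v$ be its generator. Its maximal submodule $J$ is generated by the singular vectors $v_\beta=x_\beta^{1-\nu(\beta^\vee)}v$, where $\beta$ is simple and $x_\beta$ is a root vector. Thus $\operatorname{Hom}(\mathsf V,\Gamma^1L)=\operatorname{Hom}(J,L)$ is one dimensional if $\mathsf V=\mathsf V_L$, and zero otherwise. By duality the same holds for $\operatorname{Hom}(\Gamma^1L,\mathsf V)$.

It therefore suffices to find a nonzero composite $\mathsf V\to\Gamma^1L\to\mathsf V$ when $\mathsf V=\mathsf V_L\neq0$. Let $\alpha$ be as in 1.5 and let $\varpi$ be the corresponding fundamental weight. Since $L$ is $\mathfrak m$-finite, $\alpha(h)>0$. Since $h$ is dominant, $\varpi(h)>0$.

We use Jantzen's deformation. Consider the invariant pairing between the Verma module of lowest weight $\nu+t\varpi$ and the Verma module of highest weight $-\nu-t\varpi$. Normalize it by $(v,v')_t=1$ on the generators. Its derivative at $t=0$ is an invariant pairing between the maximal submodules $J$ and $J'$.

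For $\beta\ne\alpha$, the vector $v_\beta$ and its counterpart in $J'$ are singular for all $t$, so the derivative kills them. It therefore descends to a pairing between cyclic modules with opposite extreme weights, and then to their simple quotients $L$ and $L^\vee$.

Put $\delta=-\nu(h)$. Then
$$(e^{\delta+1}v,f^{\delta+1}v')_t=\pm(\delta+1)!\prod_{i=0}^{\delta}(t\varpi(h)-i)$$
has a simple zero at $t=0$. So the images $y\in L$ and $y'\in L^\vee$ of these two vectors pair nontrivially. They generate simple Verma modules $Z=U(\mathfrak k)y$ and $Z'=U(\mathfrak k)y'$ over $\mathfrak k$, which are dual to each other. Thus $Z$ is a $\mathfrak k$-direct summand of $L$, and $\Gamma^1Z\simeq V(\delta)$ by (4).

Let $0\to L\to N_1\to\mathsf V\to0$ be the extension obtained as a quotient of $\Delta_0$. Let $0\to\mathsf V\to N_2\to L\to0$ be the dual of the analogous extension of $\mathsf V^*$ by $L^\vee$. Their connecting maps give a composite
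$$\mathsf V=\Gamma^0\mathsf V\to\Gamma^1L\to\Gamma^2\mathsf V\simeq\mathsf V.$$
Over $\mathfrak k$, the first extension contains $0\to Z\to U(\mathfrak k)v\to V(\delta)\to0$. The second maps onto $0\to V(\delta)\to(U(\mathfrak k)v')^\vee\to Z\to0$. The modules $U(\mathfrak k)v$ and $U(\mathfrak k)v'$ are Verma modules, so $\Gamma^0$ vanishes on them. Hence the connecting maps $V(\delta)\to\Gamma^1Z\to\Gamma^2V(\delta)$ are isomorphisms. By naturality our composite is nonzero. ∎

**Proof of Theorem 4.** Write $\Gamma^1L=\mathsf V_L\oplus M'$ as in Proposition 5. By Theorem 3, $M'$ has exactly one composition factor which is not small.

Any simple quotient $M''$ of $M'$ is infinite dimensional. By Proposition 4, $L$ embeds in $\Phi M''$, so $M''$ is not small. By duality, no simple submodule of $M'$ is small either. Hence $M'$ is simple, and we call it $M(E)$. Theorem 3 now gives b). Since $\Gamma^0L=\Gamma^2L=0$, formula (4) gives d).

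For c), let $M=M(E)$, and let $\Phi^-$ denote the functor $\Phi$ for the opposite parabolic. We have
$$H^r(\mathfrak n,M)\otimes\Lambda^{\dim\mathfrak n}\mathfrak n\simeq H_1(\mathfrak n,M).$$
The graded dual of the right hand side is $H^1(\mathfrak n,\widehat{M^\vee})$. The element $e$ is bijective on $\widehat{M^\vee}/M^\vee$ and acts trivially on $\mathfrak n$-cohomology, so this quotient has no $\mathfrak n$-cohomology. The dual of $H_1(\mathfrak n,M)$ is therefore
$$H^1(\mathfrak n,M^\vee)=(\Phi^-M^\vee)^{\mathfrak n}.$$
By Proposition 4 and Theorem 3, $L^\vee$ is a submodule of $\Phi^-M^\vee$ with small quotient. Now $(L(E')^\vee)^{\mathfrak n}=(E'\otimes\Lambda^{\dim\mathfrak n}\mathfrak n)^*$ for every $E'$, and taking invariants is left exact. This proves c).

It remains to finish a). The map $\Gamma^1L\to F^1(\mathfrak p,E)$ has finite dimensional kernel, so it embeds $M(E)$. Let $M''$ be any infinite dimensional simple submodule of $F^1(\mathfrak p,E)$. The module $N(E)^\vee$ is generated by $(E\otimes\Lambda^{\dim\mathfrak n}\mathfrak n)^*$ and has simple top $L^\vee$. Duality and Proposition 4 give
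$$\operatorname{Hom}(M'',F^1(\mathfrak p,E))=\operatorname{Hom}(N(E)^\vee,\Phi^-M''^\vee).$$
So $L^\vee$ is a composition factor of $\Phi^-M''^\vee$, and $M''\simeq M(E)$ by Theorem 3. By the proof of c), this space of homomorphisms has dimension one. ∎

## 5. Discussion and examples

When $\mathfrak k$ is a Cartan subalgebra of $\mathfrak g$, Theorem 2 is a form of Fernando's theorem [F]. In that case the inducing modules of critical dimension were classified by O. Mathieu [M]. Modules parabolically induced from cuspidal weight modules can have arbitrarily large Gelfand–Kirillov dimension without being highest weight modules for any Borel subalgebra. So for general $\mathfrak k$ the non-minimal parabolics in Theorem 2 are indispensable, and Theorem 4 has no verbatim analog.

We conclude by showing that the results for $\mathfrak k\simeq sl(2)$ are sharp.

**Proposition 6.** *For $\mathfrak g$ of each of the types $A_2,A_3,B_2,C_3,G_2$, there are an $sl(2)$-subalgebra $\mathfrak k$ and a simple $(\mathfrak g,\mathfrak k)$-module of finite type which is not a subquotient of any fundamental series module. This module has Gelfand–Kirillov dimension 3.*

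*Proof.* The half-sum of the roots of $\mathfrak b$ takes an integer value on $h$, because the weight spaces of $\mathfrak g$ of odd weight have even dimension. So if a nonzero fundamental series module has Harish-Chandra parameter $\kappa\in\mathfrak h^*$, then $(w\kappa)(h)\in\mathbb Z$ for some $w$ in the Weyl group of $\mathfrak g$. It suffices to exhibit a nonzero module of finite type with a central character violating this condition. Any of its simple subquotients will do, and its dimension is 3 by Theorem 2.

*Type $A_2$.* Take $\mathfrak k=so(3)$ and a principal series module of $SL(3,\mathbb R)$ with generic parameter.

*Types $A_3$ and $B_2$* (compare [PS]). Let $\mathfrak k\subset sp(4)\subset sl(4)$ act on binary cubics. Let $d$ be the discriminant and let $t$ be irrational. The functions $g\,d^{\,t-j}$, with $g$ a homogeneous polynomial of degree $4j$, form a module over both Lie algebras. As a $\mathfrak k$-module it is the ring of functions on $\mathbb P^3\setminus\{d=0\}$. This is a $K$-orbit with finite stabilizer, so the module has finite type. Since $h$ has eigenvalues $\pm1,\pm3$ on $\mathbb C^4$, every $(w\kappa)(h)$ lies in $\pm4t+\mathbb Z$ or $\pm12t+\mathbb Z$.

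*Type $C_3$.* Realize $sp(6)$ by quadratic elements of the Weyl algebra $\mathcal A$ in three variables $q_i$. Let $\mathfrak k$ be spanned by $\sum q_i^2$, $\sum\partial_i^2$ and their commutator. The three symbols vanish exactly on the pairs of vectors in $\mathbb C^3$ lying on a common isotropic line. This variety has dimension 3, so the symbols form a regular sequence. Hence $\operatorname{gr}(\mathcal A/\mathcal A\mathfrak k)$ is the corresponding complete intersection ring. The variety lies in the null cone of $K$, so $\mathcal A/\mathcal A\mathfrak k$ is a nonzero module of finite type. Here $\kappa=(\frac52,\frac32,\frac12)$ and $h=(1,1,1)$, so $(w\kappa)(h)\in\frac12+\mathbb Z$.

*Type $G_2$.* The minimal representation of the double cover of split $G_2$ restricts to $sl(2)_{\rm short}\oplus sl(2)_{\rm long}$ as $\bigoplus_{j\ge0}V(3j+2)\boxtimes V(j)$. Its parameter is $\kappa=\varpi_1+\frac13\varpi_2$; see [T]. It has finite type over $\mathfrak k=sl(2)_{\rm long}$, and $(w\kappa)(h)\in\pm\{\frac13,\frac43,\frac53\}$. ∎

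Thus the number 3 in Theorems 3 and 4 cannot be lowered. For simple $\mathfrak g\neq\mathfrak k$, the list of exceptions in Corollary 2 cannot be shortened. For the principal $sl(2)$ in $so(5)$, singled out as open in [PZ1], Theorem 4 classifies the simple modules of finite type of maximal Gelfand–Kirillov dimension. The small modules over the exceptional algebras are not classified here.
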